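\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proof}{\noindent{\it Proof. }\ignorespaces}{\qed}

\title{{\bf Optimal Randomized Online Selection of Paths and Subtrees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study preemptive online call admission on trees. A request is a path or,
for a multicast call, a subtree. Accepted requests must be vertex-disjoint
and may be aborted later, and the objective is to keep as many as possible.
A constant randomized competitive ratio for paths has been known since 2008,
but its optimal value has remained open. We first give a 3-competitive
algorithm for paths, whose only random step is an initial choice among three
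deterministic algorithms. We then extend it to subtrees with at most $k$
leaves, obtaining the ratio $(1+o(1))\ln k/\ln\ln k$ on trees of any size.
Next we consider larger vertex capacities, and show that 3 is the smallest
capacity at which a deterministic algorithm for paths can have a constant
ratio. Finally, we prove lower bounds of 3 for paths and
$(1-o(1))\ln k/\ln\ln k$ for subtrees. They apply to all randomized
algorithms, so the first algorithm is optimal and the second is optimal up to
lower-order terms. \\

\noindent
{\bf keywords}: call admission; disjoint paths; multicast; preemption;
online algorithms; randomized; lower bound
\end{abstract}

\section{Introduction}

This paper is about online call admission in a network that is a tree.
Requests arrive one at a time, and each asks for the exclusive use of a
connected set of vertices. A request must be accepted or rejected when it
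arrives. An accepted request may later be aborted (preempted) to make room for
others, but a rejected or aborted request never returns. The goal is to
maximize the number of requests held at the end. When the tree is a line, this
is unweighted interval selection with the intervals arriving in arbitrary
order. Offline, it is the maximum independent set problem in chordal graphs
and is easy to solve \cite{Gavril72,Gavril74}.

Our algorithms are {\em barely random}. They simulate a few deterministic
algorithms and follow one of them, drawn uniformly before the first request.
In each case we prove that the values of the deterministic algorithms add up
to at least the optimum. The competitive ratio is then at most the number of
algorithms.

\paragraph{Types of instances.}

We consider the following cases:
\begin{enumerate}
\item
{\em path instances}, where each request is the path between two terminals;
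\item
{\em $k$-terminal instances}, where each request is the subtree spanned by at
most $k$ terminals, that is, a subtree with at most $k$ leaves; and
\item
the same instances with {\em capacity} $b$, where a vertex may be shared by up
to $b$ requests.
\end{enumerate}
The capacity is 1 unless stated otherwise, and $n$ is the number of vertices
of the tree.

\subsection{Previous work}

Neither preemption nor randomization gives a constant ratio on its own, even
on a line. There the best ratio is $\Theta(\log n)$ for deterministic
preemptive algorithms \cite{GGKMY97}, and also for randomized nonpreemptive
ones \cite{ABFR94}. Adler and Azar \cite{AdlAza03} combined the two and
obtained a 16-competitive algorithm for the line. Emek, Halld\'orsson and
Ros\'en \cite{EHR16} reduced the ratio to 6, which is the bound still quoted
in recent work \cite{BHM26}. They also showed that 2 is the best approximation
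ratio for streaming algorithms with small space. Borodin and Karavasilis
\cite{BorKar23} studied instances with few interval lengths, and gave a
randomized online lower bound of $4/3$.

The closest earlier result is due to Azar, Feige and Glasner \cite{AFG10}, who
gave a constant-competitive randomized algorithm for path instances on any
tree. Their result extends to larger capacities, and their algorithm is
deterministic when the capacity is at least 4. This leaves open what the best
constant is: we know of no published upper bound below 6, and no lower bound
above 2. It also leaves open whether randomization is needed for capacities 2
and 3.

For subtrees, the best upper bound that we know of is $O(\log n)$. It follows
from the classification of requests by balanced separators in \cite{ABFR94},
and makes no use of preemption. Table~\ref{tab:results} compares these bounds
with ours.

\begin{table}
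\centerline{
\begin{tabular}{|l|c|c|c|} \hline
 & previous upper bound & new upper bound & new lower bound \\ \hline
paths, $b=1$ & $O(1)$ \cite{AFG10} & 3 & 3 \\ \hline
paths, any $b$ & $O(1)$ \cite{AFG10} & 3.53 & 3 \\ \hline
paths, $b=3$, deterministic & & 4 & 3 \\ \hline
paths, $b=2$, deterministic & & & $\Omega(\log n)$ \\ \hline
$k$ terminals, any $b$ & $O(\log n)$ \cite{ABFR94}
 & $(1+o(1))\frac{\ln k}{\ln\ln k}$ & $(1-o(1))\frac{\ln k}{\ln\ln k}$ \\ \hline
\end{tabular}
}
\caption{Competitive ratios for preemptive call admission on trees.
Algorithms are randomized unless marked otherwise.}
\label{tab:results}
\end{table}

\subsection{Our results}

We show that the optimal randomized competitive ratio for path instances is
exactly 3. It is attained by choosing among three deterministic algorithms,
whereas every choice between two has ratio $\Omega(\log n)$.

For $k$-terminal instances we show that the optimal ratio is
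$(1+o(1))\ln k/\ln\ln k$ as $k\to\infty$, for every capacity. Thus the ratio
is independent of the size of the tree when calls have boundedly many
terminals. For unrestricted subtrees the optimal ratio is
$(1+o(1))\ln n/\ln\ln n$.

For deterministic algorithms on path instances, we give a ratio of 4 for
capacity 3 and a lower bound of $\Omega(\log n)$ for capacity 2. Together with
\cite{AFG10}, this shows that a constant deterministic ratio is possible if
and only if $b\ge3$.

The method comes from the work of Fung, Poon and Zheng \cite{FPZ14} on
weighted intervals that arrive in order of starting time. They divide time
online into {\em slots} in which the optimum gains little, and let two
deterministic algorithms take turns. One selects a {\em main} interval in the
current slot while the other holds on to a {\em residual} interval from the
previous slot, and together they gain at least the optimum. Our requests have
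no time order, so we create slots by splitting old ones. For paths, the place
where the next request appears determines which algorithm keeps a residual
request. For subtrees, we also replace the alternation of odd and even slots
by a rotation with a longer period. A potential function shows that when an
algorithm's turn comes again, its earlier requests are out of the way.

Three other ingredients have precedents. Our slots are a tree version of the
windows in the streaming algorithm of Cabello and P\'erez-Lantero
\cite{CabPer17}, and intersections of earlier requests already play a central
role in \cite{AdlAza03,EHR16}. The reduction from capacity $b$ to capacity 1
follows \cite{AAFLR01}. The lower bounds use a random descent into nested
regions, as in \cite{ABFR94,EHR16}.

\section{Preliminaries}

The tree $T$ is known in advance. We identify a subtree with its vertex set,
so a nonempty intersection of subtrees is again a subtree. Different arrivals
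count as different requests even if they have the same vertices. A {\em leaf}
of a subtree $U$ is a vertex with at most one neighbour in $U$. We write
$\lambda(U)$ for the number of leaves, with $\lambda(\emptyset)=0$. Attaching
a pendant vertex creates one leaf and destroys at most one, so
\begin{equation} \label{eq:leaves}
\lambda(U')\le\lambda(U) \quad\mbox{for subtrees } U'\subseteq U .
\end{equation}

An {\em exit} of a subtree $K$ is a pair $(z,z')$ of adjacent vertices with
$z\in K$ and $z'\notin K$. Its {\em branch} is the component of $T-z$ that
contains $z'$. A subtree that contains $z$ but not $z'$ is disjoint from this
branch. The branches of the exits of $K$ are exactly the components of $T-K$.
Hence a subtree $Q$ disjoint from $K$ lies in the branch of a unique exit,
which we call the exit {\em towards} $Q$.

The {\em value} of an algorithm is the number of requests it holds at the end,
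and $OPT$ is the size of a largest feasible set of requests. A randomized
algorithm is {\em $\rho$-competitive} if its expected value is at least
$OPT/\rho$ on every input. The input is fixed independently of the algorithm's
random choices.

\paragraph{Slots.}

All our algorithms maintain a growing set of {\em cut vertices}, initially
empty. A {\em slot} is a component of the forest obtained by deleting the cut
vertices from $T$. A request that has arrived is {\em live} as long as it
contains no cut vertex, whether or not any algorithm holds it. Every live
request lies in one slot. A slot is {\em busy} if it contains a live request,
and {\em idle} otherwise. The {\em core} $K(s)$ of a busy slot $s$ is the
intersection of all live requests in $s$.

A new request $Q$ that contains a cut vertex is rejected and changes nothing.
Otherwise $Q$ lies in a slot $s$ and causes one of three events.
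\begin{description}
\item[Opening.]
The slot $s$ was idle. It becomes busy, with core $Q$.
\item[Shrinking.]
The slot $s$ was busy and $Q$ meets $K(s)$. The core becomes $K(s)\cap Q$.
\item[Splitting.]
The slot $s$ was busy and $Q$ is disjoint from $K(s)$. Let $(z,z')$ be the exit
of $K(s)$ towards $Q$. We make $z$ a cut vertex, so that $s$ is replaced by the
components of $s-z$.
\end{description}
In a splitting, we write $s'$ for the new slot that contains $Q$. It is the
intersection of $s$ with the branch of $(z,z')$. All earlier live requests in
$s$ contain $z$ and cease to be live. So $s'$ is busy with core $Q$, and the
other new slots are idle.

Throughout the paper, $a$ is the total number of openings and $c$ is the total
number of splittings. Both depend only on the input.

\begin{lemma} \label{lem:opt}
At the end there are $a$ busy slots and $c$ cut vertices, and $OPT\le a+c$.
\end{lemma}
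\begin{proof}
An opening adds one busy slot. A splitting adds one cut vertex and preserves
the number of busy slots. Each of the three events leaves all cores nonempty.
Take the cut vertices together with one vertex from each final core. Every
request contains one of these $a+c$ vertices, so at most $a+c$ requests are
pairwise disjoint.
\end{proof}

\section{Algorithms for Paths} \label{sec:paths}

\subsection{Main and Residual Requests} \label{sec:team}

We begin with the part that is common to paths and subtrees. A {\em team}
consists of $d$ deterministic algorithms $A_1,\ldots,A_d$. In every busy slot
$s$, each member $A_i$ holds one live request $M_i(s)$, called its {\em main}
request. Several members may have the same main request. A member may also
hold {\em residual} requests, which are no longer live. The team reacts to a
request $Q$ in slot $s$ as follows.
\begin{enumerate}
\item
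At an opening, every residual request that meets $s$ is aborted. All members
accept $Q$ as their main request in $s$.
\item
At a shrinking, one member aborts its main request in $s$ and accepts $Q$ in
its place. The others reject $Q$.
\item
At a splitting through $(z,z')$, at most one member keeps its main request in
$s$, which becomes residual. This is allowed only if the request does not
contain $z'$. The other members abort their main requests in $s$. All members
accept $Q$ as their main request in $s'$.
\end{enumerate}
It remains to say which members are chosen in rules 2 and 3. The next lemma
holds however this is done.

\begin{lemma} \label{lem:team}
Each member always holds pairwise disjoint requests, and at most $a$ residual
requests are ever aborted. If a residual request is created in $r$ of the
splittings, the values of the members add up to at least $(d-1)a+r$.
\end{lemma}
\begin{proof}
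We show that the team maintains the following property.
\begin{quote}
{\bf Invariant:} The residual requests held by the team are pairwise disjoint.
None of them meets a busy slot, and at most one meets any given idle slot.
\end{quote}
An opening of $s$ removes the residual request that meets $s$, if there is
one. A shrinking affects neither the slots nor the residual requests. Consider
a splitting of $s$. No older residual request meets $s$, because $s$ was busy.
The new residual request $M$, if any, is contained in $s$. It is therefore
disjoint from the older ones, meets no slot outside $s$, and is the only
residual request that can meet the new slots. Since $M$ contains $z$ but not
$z'$, it is disjoint from $s'$, the only new slot that is busy. This proves
the invariant.

The main requests of one member lie in different busy slots, so the invariant
gives disjointness. It also shows that each opening aborts at most one
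residual request, and no other event aborts any. At the end every member has
$a$ main requests, and at least $r-a$ residual requests remain. The total is
at least $da+r-a$.
\end{proof}

\subsection{Path Instances}

\paragraph{Algorithm $RAN$-$P$.}
We use a team of three, and follow each member with probability $1/3$. The aim
is to keep
\begin{equation} \label{eq:core}
M_1(s)\cap M_2(s)\cap M_3(s)=K(s)
\end{equation}
in every busy slot $s$. This holds in a slot that has just been opened or
created, because there all three main requests equal the core.

At a shrinking, the member that accepts $Q$ is chosen so that (\ref{eq:core})
is preserved. If two members have the same main request, we choose one of
those two, which clearly preserves it. Otherwise we use the following lemma.

\begin{lemma} \label{lem:three}
Let $M_1,M_2,M_3$ be subtrees with intersection $K$, and let $Q$ be a path that
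meets $K$. There is an index $i$ such that
$Q\cap\bigcap_{j\ne i}M_j=Q\cap K$.
\end{lemma}
\begin{proof}
The set $Q\cap K$ is a subpath of $Q$. At most two vertices of $Q$ lie outside
this subpath and are adjacent to it. Neither belongs to $K$, so for each we
can select an index $j$ such that $M_j$ omits it. Let $i$ be an index that was
not selected. Then $Q\cap\bigcap_{j\ne i}M_j$ is a subpath of $Q$ that contains
$Q\cap K$ and omits the adjacent vertices. Hence it equals $Q\cap K$.
\end{proof}

At a splitting through $(z,z')$ we have $z'\notin K(s)$. By (\ref{eq:core}),
the main request of some member omits $z'$. One such member keeps its request
as a residual request.

\begin{theorem} \label{thm:paths}
$RAN$-$P$ is $3$-competitive for path instances on every tree.
\end{theorem}
\begin{proof}
Every splitting creates a residual request. By Lemmas~\ref{lem:team}
and~\ref{lem:opt}, the three values add up to at least $2a+c\ge OPT$. The
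expected value of $RAN$-$P$ is one third of this sum.
\end{proof}

\section{Algorithms for Subtrees} \label{sec:subtrees}

Lemma~\ref{lem:three} fails for subtrees. For example, in a star with $k+1$
leaves, consider the $k+1$ requests that each omit one leaf. All of them are
needed to determine their intersection. A small team therefore cannot be ready
for every exit of the core. We let it guard only a few {\em heavy} exits, and
pay for splittings through the other exits with a second group of algorithms,
which take turns.

\paragraph{Notations.}
Suppose that all requests have at most $k$ leaves, where $k$ is known. Fix an
integer $d\ge5$, put $\theta=d/4$, and let $L$ be the least integer with
$\theta^L>2k$.

Each slot $s$ has an integer {\em level} $t(s)$, and the initial slot $T$ has
level 0. Some requests will be designated as {\em anchors}, and each anchor $R$
also has a level $t(R)$. Within a slot $s$, every anchor $R$ that meets $s$
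places a {\em mass} of $\theta^{\,t(s)-t(R)}$ on each leaf of the subtree
$R\cap s$. Masses from different anchors are added, so the total mass in $s$ is
\[
m(s)=\sum_R \theta^{\,t(s)-t(R)}\,\lambda(R\cap s).
\]
An exit of $K(s)$ is {\em heavy} if the vertices of $s$ in its branch carry
more than $m(s)/d$ of this mass, and {\em light} otherwise. The branches are
disjoint, so a core has at most $d-1$ heavy exits.

\paragraph{Algorithm $RAN$-$S$.}
There are $d+L$ deterministic algorithms: a team $A_1,\ldots,A_d$ as in
Section~\ref{sec:team}, and algorithms $B_0,\ldots,B_{L-1}$ that never abort a
request. $RAN$-$S$ follows each of them with probability $1/(d+L)$. The team
maintains the following property in place of (\ref{eq:core}).
\begin{quote}
{\bf Invariant:} For every heavy exit $(z,z')$ of the core of a busy slot $s$,
some main request in $s$ omits $z'$.
\end{quote}
At a shrinking, the member that accepts $Q$ is chosen so that the invariant is
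preserved. Lemma~\ref{lem:guard} shows that this is possible. A splitting of
$s$ is handled according to the type of its exit $(z,z')$, determined before
$z$ is cut.
\begin{enumerate}
\item
If the exit is heavy, a member whose main request omits $z'$ keeps it as a
residual request. All new slots get level $t(s)$.
\item
If the exit is light, no residual request is created. The slot $s'$ gets level
$t(s)+1$, and the other new slots get level $t(s)$. The request $Q$ becomes an
anchor of level $t(s')$, and it is accepted by the algorithm $B_j$ with
$j\equiv t(s') \pmod L$.
\end{enumerate}
In both cases all members of the team accept $Q$, as before. The algorithms
$B_j$ accept no other requests.

\paragraph{Competitive Analysis.}

Two things must be checked for the algorithm to be well defined.

\begin{lemma} \label{lem:guard}
The team can maintain the invariant.
\end{lemma}

\begin{lemma} \label{lem:turns}
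The requests accepted by any one algorithm $B_j$ are pairwise disjoint.
\end{lemma}

Given these lemmas, the bound follows by counting as in
Theorem~\ref{thm:paths}.

\begin{theorem} \label{thm:subtrees}
$RAN$-$S$ is $(d+L)$-competitive for $k$-terminal instances on every tree. For
a suitable choice of $d$, this ratio is $(1+o(1))\ln k/\ln\ln k$.
\end{theorem}
\begin{proof}
Suppose that $r$ splittings use a heavy exit. By Lemma~\ref{lem:team}, the
values of the team add up to at least $(d-1)a+r$. Each of the other $c-r$
splittings gives a request to one of the $B_j$, which keeps it to the end. The
sum of all $d+L$ values is thus at least $(d-1)a+c$, and this is at least
$OPT$ by Lemma~\ref{lem:opt}.

For large $k$, take $d=\lceil \ln k/(\ln\ln k)^2\rceil$. Then
$d=o(\ln k/\ln\ln k)$ and $\ln\theta=(1-o(1))\ln\ln k$. Hence
$L\le 1+\ln(2k)/\ln\theta=(1+o(1))\ln k/\ln\ln k$.
\end{proof}

We now prove the two lemmas.

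\medskip
\noindent{\it Proof of Lemma~\ref{lem:guard}. }
When a slot first becomes busy, all main requests equal the core, and the
invariant holds. An anchor is designated only at the creation of the slot that
contains it. Therefore the masses in a slot do not change while that slot
exists.

Consider a shrinking from $K$ to $K'=K\cap Q$, and let $(z,z')$ be a heavy exit
of $K'$. If $z'\notin Q$, then $Q$ meets the requirement for this exit. If
$z'\in Q$, then $z'\notin K$, so $(z,z')$ is also an exit of $K$. Its branch
and its mass are unchanged, so it was already heavy. Select a member whose main
request omits $z'$. Since $K'$ has at most $d-1$ heavy exits, some member is
not selected for any of them. Let that member accept $Q$. Every heavy exit of
$K'$ is now guarded either by $Q$ or by a selected member.
\qed

The second lemma rests on a bound for the mass.

\begin{lemma} \label{lem:mass}
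At all times, every slot $s$ satisfies
\begin{description}
\item[(i)] $t(R)\le t(s)$ for each anchor $R$ that meets $s$; and
\item[(ii)] $m(s)\le 2k$.
\end{description}
\end{lemma}
\begin{proof}
Initially there are no anchors. Only a splitting changes slots, levels or
anchors, so consider a splitting of $s$ through $(z,z')$. Slots outside $s$
are unaffected. Part (i) is preserved because each new slot has level at least
$t(s)$, and a new anchor meets only the slot $s'$, whose level it shares.

For (ii), first take a new slot $u$ of level $t(s)$. It meets no new anchor.
For every old anchor $R$ we have $\lambda(R\cap u)\le\lambda(R\cap s)$ by
(\ref{eq:leaves}). Hence $m(u)\le m(s)\le 2k$.

The only other case is the slot $s'$ after a light splitting. For an old anchor
$R$, let $\ell_R$ be the number of leaves of $R\cap s$ that lie in $s'$. We
claim that
\begin{equation} \label{eq:double}
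\lambda(R\cap s')\le 2\ell_R .
\end{equation}
This is trivial if $R\cap s'$ is empty or equals $R\cap s$. Otherwise the tree
$R\cap s$ contains the edge $zz'$, and $R\cap s'$ is its part on the side of
$z'$. Every vertex of $R\cap s'$ other than $z'$ has the same degree in both
trees, so $\lambda(R\cap s')\le\ell_R+1$. Moreover, a vertex of $R\cap s'$
farthest from $z$ is a leaf of $R\cap s$, so $\ell_R\ge1$. This proves
(\ref{eq:double}).

Since the exit is light, $\sum_R\theta^{\,t(s)-t(R)}\ell_R\le m(s)/d$, where
the sum is over the old anchors. The new anchor $Q$ contributes
$\lambda(Q)\le k$ to $m(s')$. Therefore
\[
m(s')\le k+\sum_R\theta^{\,t(s)+1-t(R)}\cdot2\ell_R
\le k+\frac{2\theta}{d}\,m(s)=k+\frac{m(s)}{2}\le 2k .
\]
\end{proof}

\noindent{\it Proof of Lemma~\ref{lem:turns}. }
Suppose that $B_j$ accepts $Q$ at a light splitting of $s$, and that it already
holds an anchor $R$ that meets $Q$. Then $R$ meets both $s$ and $s'$. By
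Lemma~\ref{lem:mass}(i), $t(R)\le t(s)<t(s')$. Both $t(R)$ and $t(s')$ are
congruent to $j$ modulo $L$, so $t(s')-t(R)\ge L$. As $R\cap s'$ has at least
one leaf, $m(s')\ge\theta^L>2k$. This contradicts Lemma~\ref{lem:mass}(ii).
\qed

\section{Algorithms for Larger Capacities}

\subsection{Randomized Algorithms}

The following reduction is essentially that of Awerbuch et al.\
\cite{AAFLR01}. We include the proof because preemption requires aborted
requests, as well as rejected ones, to be passed along.

\begin{theorem} \label{thm:capacity}
Suppose a class of requests on $T$ has a $\rho$-competitive algorithm for
capacity $1$. Then for every capacity $b$ it has an algorithm with ratio at
most $1/(1-e^{-1/\rho})\le\rho+1$. In particular, the ratios $3.53$ for paths
and $(1+o(1))\ln k/\ln\ln k$ for $k$ terminals are achievable for every $b$.
\end{theorem}
\begin{proof}
Run $b$ independent copies of the algorithm, and hold all requests held by any
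copy. A new request is given to copy 1. Whenever copy $i<b$ rejects or aborts
a request, that request is given to copy $i+1$ within the same step. A request
that moves in this way never leaves the network, so the combined algorithm is
legal.

Any set of subtrees that respects capacity $b$ can be partitioned into $b$
families of pairwise disjoint subtrees. To see this, root $T$ and colour the
subtrees greedily, in nondecreasing order of the depth of their top vertices.
An earlier subtree that meets the current one contains its top vertex, so
there are at most $b-1$ of them.

Let $X_i$ be the total final value of copies $1,\ldots,i$, with $X_0=0$.
Condition on the random choices of copies $1,\ldots,i-1$. This fixes $X_{i-1}$
and the input of copy $i$. That input consists of all but $X_{i-1}$ of the
requests, so it contains at least $(OPT-X_{i-1})/b$ pairwise disjoint ones. It
follows that $E[X_i-X_{i-1}]\ge (OPT-E[X_{i-1}])/(\rho b)$, and hence
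\[
OPT-E[X_b]\le\left(1-\frac{1}{\rho b}\right)^{b}OPT\le e^{-1/\rho}\,OPT .
\]
Finally, $e^{1/\rho}\ge1+1/\rho$ gives $1/(1-e^{-1/\rho})\le\rho+1$.
\end{proof}

\subsection{A Deterministic Algorithm for Capacity Three}

\paragraph{Algorithm $DET$-$P$.}
Simulate the three members of $RAN$-$P$, and hold every request that at least
one of them holds. By Lemma~\ref{lem:team}, no vertex is used more than three
times.

\begin{theorem} \label{thm:det}
$DET$-$P$ is $4$-competitive for path instances with capacity $3$.
\end{theorem}
\begin{proof}
Let $n_s$ be the number of live requests in a busy slot $s$. At a shrinking,
$RAN$-$P$ replaces a duplicated main request whenever there is one. So $s$ has
exactly $\min\{3,n_s\}$ distinct main requests. Let $W=\sum_s\min\{3,n_s\}$,
summed over the final busy slots. Note that $W\ge a$.

Let $x$ be the number of aborted residual requests. Then $x\le c$, and
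$x\le a$ by Lemma~\ref{lem:team}. The value of $DET$-$P$ is $V=W+c-x$, so
$V\ge W$ and $V\ge c$. A feasible solution has at most $3c$ requests that
contain cut vertices. It has at most $\min\{3,n_s\}$ live requests in each
busy slot $s$, since these share a vertex. Hence $OPT\le3c+W\le4V$.
\end{proof}

\section{Lower Bounds} \label{sec:LB}

This section proves the following three theorems.

\begin{theorem} \label{thm:lb3}
For every capacity $b$, no randomized algorithm for path instances has a
competitive ratio below $3$, even on trees of maximum degree $3$.
\end{theorem}

\begin{theorem} \label{thm:lbtwo}
For path instances, every deterministic algorithm for capacity $b\le2$ has
ratio $\Omega(\log n)$. So does every algorithm for capacity $1$ that chooses
between two deterministic algorithms, with any probabilities.
\end{theorem}

\begin{theorem} \label{thm:lbk}
For every capacity $b$, every randomized algorithm for $k$-terminal instances
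has ratio at least $(1-o(1))\ln k/\ln\ln k$, even on trees with at most $2k$
vertices.
\end{theorem}

Unrestricted subtrees have at most $n$ leaves. Thus
Theorems~\ref{thm:subtrees}, \ref{thm:capacity} and~\ref{thm:lbk} also
determine the ratio for that case to be $(1+o(1))\ln n/\ln\ln n$.

\subsection{The Adversary}

A {\em nest} of width $D$ and height $h$ is a hierarchy of subtrees of $T$,
called {\em regions}. There is one region of height $h$, and regions of height
0 are single vertices. A region $U$ of height $j\ge1$ has a {\em centre}
$v(U)\in U$, contains $D$ disjoint subregions $U_1,\ldots,U_D$ of height
$j-1$, and contains $D$ subtrees $P_1(U),\ldots,P_D(U)$, called its
{\em tests}. We require two properties of every such $U$.
\begin{description}
\item[(N1)]
$P_i(U)$ is disjoint from $U_i$, for every $i$.
\item[(N2)]
Let $P$ be a test of $U$ or of a region above $U$ in the hierarchy. If $P$
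meets $U$, then $P$ contains $v(U)$ and is disjoint from at most one of
$U_1,\ldots,U_D$.
\end{description}

\begin{lemma} \label{lem:nest}
Suppose $T$ has a nest of width $D$ and height $h$ whose tests are allowed as
requests, and let the capacity be $b$.
\begin{description}
\item[(i)]
For every randomized algorithm there is an input with $OPT\ge bh$ on which its
expected value is at most $b(1+h/D)$.
\item[(ii)]
For any $q$ deterministic algorithms with $qb<D$, there is an input with
$OPT\ge bh$ on which each of them has value at most $b$.
\end{description}
\end{lemma}
\begin{proof}
The input has $h$ rounds. Let $U^1$ be the region of height $h$. In round $j$
the adversary releases $b$ copies of each test of $U^j$, and then chooses a
subregion $U^{j+1}$ of $U^j$. By (N1), one of these tests lies in
$U^j\setminus U^{j+1}$. These sets are disjoint for different $j$, so
$OPT\ge bh$ whatever the choices are.

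Say that a request {\em escapes} in round $j$ if the algorithm holds it after
the releases of that round, and it meets $U^j$ but not $U^{j+1}$. Consider a
request that is held at the end. It has been held ever since its arrival, and
it meets the region of the round in which it arrived. So either it escapes in
some round, or it contains the single vertex of $U^{h+1}$. At most $b$ requests
are of the second kind. The value is therefore at most $b$ plus the number of
escapes.

By (N2), every request that is held after the releases of round $j$ and meets
$U^j$ contains $v(U^j)$. There are thus at most $b$ such requests. Again by
(N2), each of them escapes for at most one of the $D$ choices of $U^{j+1}$.

For (i), choose each $U^{j+1}$ uniformly at random, independently of the
algorithm and of earlier choices. What the algorithm holds after the releases
of round $j$ is independent of this choice. So the expected number of escapes
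per round is at most $b/D$. Averaging over the adversary's choices gives a
fixed input with the stated bound.

For (ii), the adversary simulates all $q$ algorithms. In each round at most
$qb<D$ choices allow some request to escape, and it makes a different choice.
\end{proof}

\subsection{Constructing the Nest for Paths}

We define trees $T_j$, each with a distinguished path called its {\em spine}.
The tree $T_0$ is a single vertex and is its own spine. For $j\ge1$, take
disjoint copies $U_1,U_2,U_3$ of $T_{j-1}$, with spines
$\sigma_1,\sigma_2,\sigma_3$. Join a new vertex $v$ to one end of each spine.
The resulting tree $T_j$ is a region with centre $v$ and subregions
$U_1,U_2,U_3$. Its tests are the paths
\[
P_1=\sigma_2\cup\{v\}\cup\sigma_3,\qquad
P_2=\sigma_1\cup\{v\}\cup\sigma_3,\qquad
P_3=\sigma_1\cup\{v\}\cup\sigma_2 ,
\]
and its spine is $P_3$. By induction the ends of the spine of $T_j$ are leaves
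of $T_j$, so no degree exceeds 3. The tree $T_h$ has $(3^{h+1}-1)/2$ vertices.

\begin{lemma} \label{lem:pathnest}
This construction gives a nest of width $3$ and height $h$ in $T_h$.
\end{lemma}
\begin{proof}
Property (N1) is immediate. Let $U$ be a region of positive height, and let $P$
be a test of $U$ or of a region above it. We claim that $P\cap U$ is empty or
is one of the three tests of $U$. This is clear for the region to which $P$
belongs, and we proceed downwards. If the claim holds for $U$, then $P$ meets
each subregion $U_i$ either not at all or exactly in its spine. When $U_i$ has
positive height, its spine is one of its tests. This proves the claim. Each
test of $U$ contains the centre and misses exactly one subregion, so (N2)
follows.
\end{proof}

\noindent{\it Proof of Theorems~\ref{thm:lb3} and~\ref{thm:lbtwo}. }
By Lemma~\ref{lem:nest}(i), the ratio of any randomized algorithm on $T_h$ is
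at least $h/(1+h/3)$, which tends to 3 as $h$ grows. Next apply
Lemma~\ref{lem:nest}(ii) with $q=1$ and $b\le2$, or with $q=2$ and $b=1$. In
both cases the ratio is at least $h=\log_3(2n+1)-1$.
\qed

\subsection{Constructing the Nest for Subtrees}

\noindent{\it Proof of Theorem~\ref{thm:lbk}. }
Let $k$ be large, $D=\lfloor\ln k\rfloor$ and $h=\lfloor\ln k/\ln D\rfloor$.
Let $T$ be the complete $D$-ary tree of height $h$. It has fewer than
$2D^h\le2k$ vertices. A region $U$ consists of a vertex and all its
descendants. That vertex is its centre, and its subregions are the regions of
the children. The tests are $P_i(U)=U\setminus U_i$. Each is a subtree with at
most $D^h\le k$ leaves.

Property (N1) holds by definition. A test of $U$ contains the centre and misses
exactly one subregion. A test of a region above $U$ either contains all of $U$
or is disjoint from it. Hence (N2) holds. Since $h/D\to0$,
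Lemma~\ref{lem:nest}(i) gives a ratio of at least
\[
\frac{h}{1+h/D}=(1-o(1))\frac{\ln k}{\ln\ln k}.
\]
\qed

\section{Conclusion}

We have determined the randomized competitive ratio of preemptive
vertex-disjoint call admission on trees. It is exactly 3 for paths, and
$(1+o(1))\ln k/\ln\ln k$ for calls with $k$ terminals. Both bounds are reached
by a uniform choice among deterministic algorithms whose values together cover
the optimum. We have also shown that, for paths, a constant ratio requires
randomization exactly when the capacity is 1 or 2.

For paths with capacity $b>1$ we have not found the exact constant. The
randomized ratio lies between 3 and 3.53, and we conjecture that it is 3 for
every $b$. It would also be interesting to know whether a constant ratio is
possible when the vertices have different capacities.

\end{document}
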